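\documentclass[11pt]{amsart}

\usepackage{amsmath, amssymb, amsthm, amsfonts}
\usepackage{hyperref}
\hypersetup{colorlinks,linkcolor={blue},citecolor={blue},urlcolor={red}}

\title{Non-ergodicity of hyperbolic automorphisms of free groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{ex}{Example}[section]
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}[section]
\newtheorem{Cor}{Corollary}[section]

\def\Aut{{\sf{Aut}}}
\def\Out{{\sf{Out}}}
\def\IA{{\sf{IA}}}
\def\SO{{\sf{SO}}}
\def\SU{{\sf{SU}}}
\def\SL{{\sf{SL}}}
\def\Hom{{\sf{Hom}}}
\def\tr{{\sf{tr}}}
\def\ad{{\sf{ad}}}
\def\Ad{{\sf{Ad}}}
\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\T{\mathbb{T}}
\def\fk{\mathfrak{k}}
\def\fg{\mathfrak{g}}
\def\fd{\mathfrak{d}}
\def\fz{\mathfrak{z}}
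\def\fL{\mathfrak{L}}

\begin{document}

\begin{abstract}
We show that the absence of periodic conjugacy classes does not force an automorphism of a free group to act ergodically on a compact character variety. For every $n\geq 3$ and every non-trivial compact connected Lie group $K$, we construct a hyperbolic and fully irreducible automorphism of $F_n$ that preserves an open subset of $K^n/K$ which is neither empty nor dense. For $K$ simple, this follows from a universality property: after renormalization, such automorphisms approximate the time-one map of any compactly supported volume-preserving flow of a ball.
\end{abstract}

\maketitle

\section{Introduction}

Let $F_n$ be the free group on $x_1,\dots,x_n$ and let $K$ be a compact connected Lie group. Evaluation on the generators identifies $\Hom(F_n,K)$ with $K^n$. The quotient by simultaneous conjugation is the character variety
$$X(F_n,K):=\Hom(F_n,K)/K.$$
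An automorphism $\varphi$ of $F_n$ acts by $\varphi^*\rho=\rho\circ\varphi$. This action preserves the Haar measure of $K^n$, and it descends to an action of $\Out(F_n)$ on $X(F_n,K)$ preserving the image measure $\mu$.

For $n\geq 3$ the action of the whole group is ergodic. This is a theorem of Goldman \cite{Go2} for $\SU(2)$ and of Gelander \cite{Ge} in general. Cantat, Dupont and Martin-Baillon \cite{CDM} have recently classified the orbit closures and the invariant measures when $n$ is large.

Much less is known about a single transformation. For surface groups, Goldman \cite{Go1} raised the question of the ergodicity of one pseudo-Anosov class. Brown \cite{Bro}, and then Forni, Goldman, Lawton and Matheus \cite{FGLM}, used KAM theory to obtain non-ergodicity on some relative character varieties of the once-punctured torus.

For free groups and non-abelian $K$ there is one evident obstruction. If the conjugacy class of some $\gamma\neq 1$ has period $k$ under $\varphi$, then $\rho\mapsto\sum_{j<k}{\rm dist}(\rho(\varphi^j\gamma),1)$ is a non-constant invariant function, for any bi-invariant distance on $K$. This covers every automorphism of $F_2$, and every automorphism induced by a homeomorphism of a surface with boundary. An automorphism with no periodic conjugacy class other than the trivial one is called \emph{hyperbolic}; by \cite{Bri}, this is equivalent to the hyperbolicity of $F_n\rtimes_\varphi\mathbb{Z}$. It is called \emph{fully irreducible} if no proper non-trivial free factor has a periodic conjugacy class. The counterpart of Goldman's question is therefore the following: does a hyperbolic, fully irreducible automorphism have to act ergodically on $X(F_n,K)$?

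We answer it in the negative for every $K$, and in every rank in which such automorphisms exist. Let $\IA_n\subset\Aut(F_n)$ be the kernel of the action on the abelianization.

\begin{theorem}\label{Th1}
Let $n\geq 3$ and let $K$ be a non-trivial compact connected Lie group. There is a hyperbolic, fully irreducible $\varphi\in\IA_n$ that preserves an open subset of $X(F_n,K)$ which is neither empty nor dense.

If $K$ is simple with trivial center, this open set can be chosen inside any neighborhood of the trivial character, with a smooth invariant torus of codimension one as its boundary.
\end{theorem}

Since $\mu$ has full support, we obtain:

\begin{Cor}
This automorphism is not ergodic and has no dense orbit, either on $X(F_n,K)$ or on $\Hom(F_n,K)$.
\end{Cor}

The KAM tori of a symplectic map do not separate a phase space of dimension greater than two. The action of $\Out(F_n)$ is flexible enough to produce tori that do. In fact, every volume-preserving flow of a ball is seen, approximately, in its hyperbolic elements. We write $B_r$ for the open ball of radius $r$ in $\R^m$.

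\begin{theorem}\label{Th2}
Let $n\geq 3$, let $K$ be simple with trivial center, and put $m=(n-1)\dim K$. Let $Y$ be a smooth divergence-free vector field with compact support in $B_1$. There are hyperbolic, fully irreducible $\varphi_j\in\IA_n$ and smooth open embeddings $c_j:B_2\to X(F_n,K)$ such that:
\begin{enumerate}
\item the sets $c_j(B_2)$ shrink to the trivial character;
\item $c_j^*\mu$ is a constant multiple of the Lebesgue measure;
\item $c_j^{-1}\circ\varphi_j^*\circ c_j$ is defined on $\overline{B_1}$ and converges there, in the $C^\infty$ topology, to the time-one map of $Y$.
\end{enumerate}
\end{theorem}

These automorphisms depend on $K$ and are not explicit. In the smallest case there is also an elementary example, with a polynomial invariant.

\begin{prop}\label{Trib}
The Tribonacci automorphism $a\mapsto ab$, $b\mapsto ac$, $c\mapsto a$ of $F_3$ is hyperbolic and fully irreducible. It preserves the function $\tr\rho(abc)-\tr\rho(acb)$ on $\Hom(F_3,\SL(2,\C))$, and this function is not constant on $X(F_3,\SU(2))$.
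\end{prop}

\subsection*{Organization of the paper}
\begin{itemize}
\item Section \ref{Hyp} shows that any automorphism becomes hyperbolic and fully irreducible after multiplication by a member of a fixed finite subset of $\IA_n$.
\item In Section \ref{Shears}, we rescale high powers of Nielsen moves near the trivial representation. They converge to polynomial shears.
\item Section \ref{Jets} contains the main step. At a general point of the quotient, the Lie algebra generated by the shears realizes every homogeneous divergence-free vector field as a leading term.
\item In Section \ref{Proofs}, we deduce the three statements above.
\end{itemize}

Several of the ideas have well-known precedents. Approximation by compositions of shears goes back to Anders\'en and Lempert \cite{An,AL}, and universality through rescaling to Turaev \cite{Tu}. Section \ref{Hyp} adapts a lemma of Abels, Margulis and Soifer \cite{AMS}. The persistence of codimension-one tori, and its use against ergodicity, is due to Cheng and Sun, Herman, and Xia \cite{CS,Yo,Xi}. We do not decide whether \emph{some} automorphism acts ergodically when $K$ is non-abelian.

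\section{Hyperbolic automorphisms and the co-surface graph}\label{Hyp}

Throughout the paper $n\geq 3$. We use two known results.

\begin{itemize}
\item[(a)] The group $\Out(F_n)$ acts by isometries on a connected Gromov hyperbolic graph, the co-surface graph. An element is loxodromic if and only if it is hyperbolic and fully irreducible (Mann and Mann--Reynolds, see \cite{Ma,DT1}). There are two loxodromic elements with no common fixed point at infinity. Indeed, the free, purely hyperbolic, convex cocompact subgroups of \cite{DT2} embed quasi-isometrically in this graph, by \cite{DT1}.
\item[(b)] The group $\IA_n$ contains a hyperbolic, fully irreducible element (Clay and Pettet \cite{CP}).
\end{itemize}

\begin{prop}\label{AMS}
There is a finite set $S\subset\IA_n$ with the following property. For every $\psi\in\Aut(F_n)$ there is $s\in S$ such that $\psi s$ is hyperbolic and fully irreducible.
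\end{prop}

\begin{proof}
By (a), every orbit of $\Out(F_n)$ on the boundary of the graph is infinite. By Neumann's separation lemma, any finite subset of the boundary can then be moved off any other finite subset. Since $\IA_n$ is normal, (b) gives three loxodromic elements $g_1,g_2,g_3\in\IA_n$ whose six fixed points are distinct.

Fix a vertex $o$. Let $\delta$ be such that Gromov products, at any base point, satisfy $(x|z)\geq\min\{(x|y),(y|z)\}-\delta$. Put $a_i=g_i^N$. The Gromov products at $o$ of any two of the six points $a_i^{\pm1}o$ are bounded by a constant $C_0$ independent of $N$. Put $C=C_0+\delta$. Then:
\begin{equation}\label{six}
\text{for each $z$, at most one of these six points $y$ has } (z|y)_o>C.
\end{equation}
Choose $N$ so that $L=\min_i d(o,a_io)>4C+2\delta$, and let $S=\{a_ja_i\mid 1\leq i,j\leq 3\}$.

Let $\psi$ be given. By \eqref{six} there is $j$ with $(\psi^{-1}o|a_jo)_o\leq C$. The element $h=\psi a_j$ satisfies $d(o,ho)=d(\psi^{-1}o,a_jo)\geq L-2C$. By \eqref{six} again, there is $i$ with
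$$(h^{-1}o|a_io)_o\leq C\qquad\text{and}\qquad(ho|a_i^{-1}o)_o\leq C.$$
Let $z_0,z_1,\dots$ be the sequence $o,\ ho,\ ha_io,\ ha_iho,\dots$ Consecutive terms are at distance at least $\ell=L-2C>2C+2\delta$, and $(z_{k-1}|z_{k+1})_{z_k}\leq C$.

We claim that $(z_0|z_{k+1})_{z_k}\leq C+\delta$ for all $k\geq1$. This holds for $k=1$. If it holds for $k-1$, then $(z_0|z_{k-1})_{z_k}\geq\ell-C-\delta>C+\delta$, and the claim for $k$ follows from
$$C\geq(z_{k-1}|z_{k+1})_{z_k}\geq\min\{(z_{k-1}|z_0)_{z_k},(z_0|z_{k+1})_{z_k}\}-\delta.$$
Hence $d(z_0,z_{k+1})\geq d(z_0,z_k)+\ell-2C-2\delta$. So $ha_i=\psi a_ja_i$ is loxodromic, and (a) applies.
\end{proof}

\section{Nielsen moves near the trivial representation}\label{Shears}

In this section and the next, $K$ is simple with trivial center and $\fk$ is its Lie algebra. We put $V=\fk^n$ and $V_\C=V\otimes\C$, with the diagonal adjoint action of $K$ and an invariant norm. For $\varepsilon>0$ define
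$$E_\varepsilon:V\to K^n,\qquad E_\varepsilon(\xi)=(\exp\varepsilon\xi_1,\dots,\exp\varepsilon\xi_n).$$

\begin{definition}
A family $(\psi_\varepsilon)_{\varepsilon>0}$ in $\IA_n$ \emph{approximates} a polynomial map $G:V\to V$ if the following holds on every ball of $V_\C$ centered at $0$. For small $\varepsilon$ there is a $K$-equivariant holomorphic map $G_\varepsilon$ from the ball to $V_\C$, sending real points to real points, such that
$$\psi_\varepsilon^*\circ E_\varepsilon=E_\varepsilon\circ G_\varepsilon$$
at real points, and $G_\varepsilon\to G$ uniformly as $\varepsilon\to0$.
\end{definition}

By Cauchy's estimates, the convergence is then $C^\infty$ on compact subsets of $V$. If $(\psi_\varepsilon)$ approximates $G$ and $(\psi'_\varepsilon)$ approximates $G'$, then $(\psi_\varepsilon\psi'_\varepsilon)$ approximates $G'\circ G$.

\begin{definition}
Let $P$ be a Lie monomial of degree at least two in the variables $\xi_j$, $j\neq i$. The \emph{shear field} $P\partial_i$ is the vector field on $V$ whose $i$-th component is $P(\xi)$ and whose other components vanish. Its time-$t$ map replaces $\xi_i$ by $\xi_i+tP(\xi)$, and is called a \emph{shear}. We denote by $\mathcal{G}$ the group generated by the shears, and by $\fL$ the real Lie algebra generated by the shear fields.
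\end{definition}

The elements of $\mathcal{G}$ and of $\fL$ are polynomial, commute with $K$, and preserve the Lebesgue measure of $V$.

\begin{prop}\label{Approx}
Every element of $\mathcal{G}$ is approximated by a family in $\IA_n$. Every family in $\IA_n$ that takes only finitely many values approximates the identity.
\end{prop}

\begin{proof}
All the estimates come from the Baker--Campbell--Hausdorff formula, and are uniform on bounded subsets of $V_\C$. If $s\in\IA_n$, the word $s(x_i)$ has the same abelianization as $x_i$. Its value at $E_\varepsilon(\xi)$ is therefore $\exp(\varepsilon\xi_i+O(\varepsilon^2))$. This proves the second assertion.

For the first, it is enough to treat one shear. Let $P$ have degree $d\geq2$, and let $w$ be the group commutator in the $x_j$, $j\neq i$, with the same bracketing as $P$. By induction on $d$,
$$\log w(E_\varepsilon(\xi))=\varepsilon^dP(\xi)+O(\varepsilon^{d+1}).$$
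Put $N=\lfloor t\varepsilon^{1-d}\rfloor$. Let $\psi_\varepsilon\in\IA_n$ send $x_i$ to $x_iw^N$ and fix the other generators. Since $N\varepsilon^d=t\varepsilon+O(\varepsilon^2)$, the $i$-th coordinate of $\psi_\varepsilon^*E_\varepsilon(\xi)$ is
$$\exp(\varepsilon\xi_i)\exp\big(\varepsilon tP(\xi)+O(\varepsilon^2)\big)=\exp\big(\varepsilon(\xi_i+tP(\xi))+O(\varepsilon^2)\big).$$
The error terms are holomorphic, equivariant, and real at real points.
\end{proof}

\begin{ex}
Take $K=\SO(3)$, so that $\fk=\R^3$ with the cross product. The moves $x_1\mapsto x_1[x_2,x_3]^{\lfloor t/\varepsilon\rfloor}$ approximate the shear $\xi_1\mapsto\xi_1+t\,\xi_2\times\xi_3$.
\end{ex}

The next statement is the basic mechanism of Anders\'en--Lempert theory. We include its proof.

\begin{prop}\label{Trotter}
Let $Z\in\fL$, and let $Q\subset V$ be a compact set on which the flow of $Z$ exists up to time one. On a neighborhood of $Q$, the time-one map of $Z$ is a $C^\infty$ limit of elements of $\mathcal{G}$.
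\end{prop}

\begin{proof}
Let $\mathfrak{A}$ be the real span of the fields $G^*W$, where $G\in\mathcal{G}$ and $W$ is a shear field. Let $\overline{\mathfrak{A}}$ be its closure for locally uniform convergence on $V_\C$. This is a $\mathcal{G}$-invariant vector space. If $W$ is a shear field with flow $G_t$ and $Z'\in\overline{\mathfrak{A}}$, then
$$[W,Z']=\lim_{t\to0}\frac{G_t^*Z'-Z'}{t}\in\overline{\mathfrak{A}}.$$
Thus $\fL\subset\overline{\mathfrak{A}}$.

The flow of $Z$ exists up to time one on a compact neighborhood $Q'$ of $Q$ in $V_\C$. By continuous dependence on the field, its time-one map is a uniform limit on $Q'$ of time-one maps of elements of $\mathfrak{A}$. Each element of $\mathfrak{A}$ is a finite sum of complete fields whose flows lie in $\mathcal{G}$. By the Lie--Trotter product formula, its time-one map is a uniform limit on $Q'$ of elements of $\mathcal{G}$. Cauchy's estimates finish the proof.
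\end{proof}

\section{Jets of shears on the quotient}\label{Jets}

The shears in the $i$-th variable move points along the fibers of the projection that forgets $\xi_i$. We now look at the relative position of these $n$ foliations in the quotient by $K$. We write $\fz(\eta)$ for the centralizer of $\eta$ in $\fk$.

\begin{lemma}\label{Base}
There is $p=(p_1,\dots,p_n)\in V$ such that any two of its entries generate $\fk$, and the centralizers of any three of its entries are in direct sum.
\end{lemma}

\begin{proof}
Require in addition that each $p_i$ be regular semisimple. All the conditions are then Zariski open. Since $V$ is Zariski dense in the irreducible variety $V_\C$, it suffices to satisfy each of them separately over $\C$. A simple Lie algebra is generated by two elements \cite{Ku}. For the second condition, write $\fk\otimes\C=\mathfrak{n}^-\oplus\mathfrak{h}\oplus\mathfrak{n}^+$. Let $e^+$ be a sum of root vectors, one for each simple root, and define $e^-$ likewise for their negatives. For $0\neq H\in\mathfrak{h}$, the vector $\Ad(\exp e^\pm)H-H$ is a non-zero element of $\mathfrak{n}^\pm$. Hence the Cartan subalgebras $\mathfrak{h}$, $\Ad(\exp e^+)\mathfrak{h}$ and $\Ad(\exp e^-)\mathfrak{h}$ are in direct sum.
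\end{proof}

Fix such a point $p$. The group $K$ acts freely on the open set of tuples that generate $\fk$. The quotient $M$ is a real-analytic manifold of dimension $m=(n-1)\dim K$, and the Lebesgue measure pushes forward to a smooth positive measure $\nu$ on it. The elements of $\fL$ descend to analytic vector fields on $M$ that preserve $\nu$.

The tangent space of $M$ at $[p]$ is $T=V/[\fk,p]$, where $[\fk,p]$ is the set of tuples $([\zeta,p_j])_j$ with $\zeta\in\fk$. The $i$-th factor of $V$ injects into $T$, because the $p_j$ with $j\neq i$ have trivial common centralizer. Call its image $W_i$. The subspaces $W_i$ span $T$. Put $W_{ij}=W_i\cap W_j$.

\begin{lemma}\label{Position}
If $i,j,k$ are distinct, then $W_{ij}\cap W_{ik}=0$ and $W_{ij}+W_{ik}\neq W_i$.
\end{lemma}

\begin{proof}
Identify $W_i$ with $\fk$. Then $W_{ij}$ consists of the vectors $[\zeta,p_i]$, where $\zeta$ centralizes every $p_l$ with $l\neq i,j$. Therefore
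$$W_{ij}\subset[\fz(p_k),p_i],\qquad W_{ik}\subset[\fz(p_j),p_i].$$
Both spaces lie in the proper subspace $[\fk,p_i]$. If $[\zeta,p_i]=[\zeta',p_i]$ with $\zeta\in\fz(p_k)$ and $\zeta'\in\fz(p_j)$, then $\zeta-\zeta'\in\fz(p_i)$. Lemma \ref{Base} gives $\zeta=\zeta'=0$.
\end{proof}

\begin{lemma}\label{OneJet}
Let the entries of $q\in\fk^{n-1}$ generate $\fk$, and let $\Sigma$ be a complement of $[\fk,q]$ in $\fk^{n-1}$. For every $u\in\fk$ and every linear map $\Lambda:\Sigma\to\fk$, there is a real linear combination $P$ of Lie monomials of degree at least two such that $P(q)=u$ and $dP_q|_\Sigma=\Lambda$.
\end{lemma}

\begin{proof}
The map $P\mapsto(P(q),dP_q|_\Sigma)$ is a homomorphism from the free Lie algebra to $\fk\ltimes(\fk\otimes\Sigma^*)$, where the second factor is abelian. Its image projects onto $\fk$. So the intersection of the image with $\fk\otimes\Sigma^*$ is a $\fk$-submodule. The adjoint representation of a compact simple Lie algebra is absolutely irreducible, so this submodule is $\fk\otimes\Sigma'$ for some subspace $\Sigma'\subset\Sigma^*$.

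Suppose that $\Sigma'$ annihilates a vector $\sigma\in\Sigma$. Then $P(q)=0$ implies $dP_q(\sigma)=0$. Hence $P(q)\mapsto dP_q(\sigma)$ is a well-defined derivation of $\fk$, which equals $\ad\,\zeta$ for some $\zeta\in\fk$. Taking for $P$ the variables themselves, we get $\sigma=[\zeta,q]$, and so $\sigma=0$. Thus $\Sigma'=\Sigma^*$ and the homomorphism is onto. Its target is perfect, so its restriction to the derived algebra is onto as well.
\end{proof}

Choose a smooth chart $\kappa$ from a neighborhood of $0$ in $\R^m$ to $M$, such that $\kappa(0)=[p]$ and $\kappa^*\nu$ is the Lebesgue measure. We read the fields of $\fL$ in this chart and identify $T$ with $\R^m$. For $k\geq0$, let $\fd_k$ be the space of divergence-free vector fields on $\R^m$ whose coefficients are homogeneous polynomials of degree $k$. Let $\fg_k\subset\fd_k$ be the space of those $Y$ for which some $Z\in\fL$ satisfies
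$$Z(u)=Y(u)+O(|u|^{k+1}).$$
We have $[\fg_k,\fg_l]\subset\fg_{k+l-1}$ whenever $k+l\geq1$.

\begin{prop}\label{Graded}
For every $k\geq0$, we have $\fg_k=\fd_k$.
\end{prop}

\begin{proof}
\emph{Degree zero.} Apply Lemma \ref{OneJet} to $q=(p_j)_{j\neq i}$. The value of $P\partial_i$ at $[p]$ is an arbitrary vector of $W_i$. Hence $\fg_0=T$.

\emph{Degree one.} We regard $\fg_1$ as a Lie subalgebra of $\mathfrak{sl}(T)$, and write $v\otimes\lambda$ for the endomorphism $x\mapsto\lambda(x)v$. If $P(q)=0$, then $dP_q$ vanishes on $[\fk,q]$ by equivariance. The linear part of $P\partial_i$ at $[p]$ is then the composition
$$T\longrightarrow T/W_i\simeq\Sigma\xrightarrow{\ dP_q\ }\fk\simeq W_i.$$
By Lemma \ref{OneJet},
\begin{equation}\label{first}
v\otimes\lambda\in\fg_1\quad\text{whenever } v\in W_i \text{ and } \lambda|_{W_i}=0.
\end{equation}
We claim that, for $j\neq i$,
\begin{equation}\label{second}
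v\otimes\lambda\in\fg_1\quad\text{whenever } v\in W_i,\ \lambda(v)=0 \text{ and } \lambda|_{W_{ij}}=0.
\end{equation}
Write $\lambda=\lambda_1+\lambda_2$ with $\lambda_1|_{W_i}=0$ and $\lambda_2|_{W_j}=0$. Then $\lambda_2(v)=0$. By Lemma \ref{Position} there is $v'\in W_j\setminus W_i$. Choose a linear form $\alpha$ with $\alpha|_{W_i}=0$ and $\alpha(v')=1$. Then
$$v\otimes\lambda=v\otimes\lambda_1+[v\otimes\alpha,\ v'\otimes\lambda_2],$$
so \eqref{second} follows from \eqref{first}.

Now take distinct $i,j,k$ and $v\in W_i\setminus(W_{ij}+W_{ik})$. By Lemma \ref{Position},
$$(\R v+W_{ij})\cap(\R v+W_{ik})=\R v.$$
So a linear form vanishing on $v$ is the sum of one vanishing on $\R v+W_{ij}$ and one vanishing on $\R v+W_{ik}$. By \eqref{second}, $v\otimes\lambda\in\fg_1$ for \emph{every} $\lambda$ with $\lambda(v)=0$. Again by Lemma \ref{Position}, these vectors $v$ span $W_i$. Letting $i$ vary, we find a basis of $T$ made of such vectors. In this basis $\fg_1$ contains all the off-diagonal elementary matrices. Therefore $\fg_1=\mathfrak{sl}(T)$.

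\emph{Higher degrees.} The polynomial maps $(\ad\,\xi_2)^l\xi_3$, $l\geq1$, are non-zero, because $\ad\,p_2$ is semisimple and $[p_2,p_3]\neq0$. They are homogeneous of distinct degrees, hence linearly independent. So for every $k$, some non-zero linear combination $P$ of them vanishes to order at least $k$ at $p$. The field induced by $P\partial_1$ on $M$ then vanishes to order at least $k$ at $[p]$. It is not identically zero near $[p]$, since the first factor of $V$ injects into the tangent space of $M$ at all nearby points. Being analytic, it has a finite order of vanishing.

Thus $\fg_k\neq0$ for arbitrarily large $k$. Brackets with $\fg_0=T$ are partial derivatives, so $\fg_k\neq0$ for every $k$. Moreover, $\fg_k$ is stable under $\fg_1=\mathfrak{sl}(T)$. By Pieri's rule, for $k\geq1$ the module $S^kT^*\otimes T$ has exactly two irreducible summands, and the divergence maps it onto $S^{k-1}T^*$. Its kernel $\fd_k$ is therefore irreducible, and $\fg_k=\fd_k$.
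\end{proof}

\begin{Cor}\label{Zoom}
Let $Y$ be a polynomial divergence-free vector field on $\R^m$. There are fields $Z_r\in\fL$, $r>0$, such that $r^{-1}Z_r(ru)$ converges to $Y(u)$ as $r\to0$, in $C^\infty$ on compact sets.
\end{Cor}

\begin{proof}
Write $Y=\sum_kY_k$ with $Y_k\in\fd_k$. Choose $Z^{(k)}\in\fL$ with $Z^{(k)}=Y_k+O(|u|^{k+1})$. Then $r^{-k}Z^{(k)}(ru)\to Y_k(u)$, and we take $Z_r=\sum_kr^{1-k}Z^{(k)}$.
\end{proof}

\section{Invariant tori and invariant functions}\label{Proofs}

\subsection{Renormalization (Proof of Theorem \ref{Th2})}

The time-one map of $Y$ preserves $\overline{B_1}$. Let $\mathcal{U}$ be an open neighborhood of it in the space of smooth maps $\overline{B_1}\to B_2$. We must find a hyperbolic, fully irreducible $\varphi\in\IA_n$ and an embedding $c$ satisfying (2), with image arbitrarily close to the trivial character, such that $c^{-1}\varphi^*c\in\mathcal{U}$. We make successive approximations. Each one is fixed before the next is chosen.

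The contraction of $Y$ with the volume form is an exact form $d\beta$. Approximate the coefficients of $\beta$ by polynomials in $C^\infty(\overline{B_3})$. This gives a polynomial divergence-free field whose trajectories from $\overline{B_1}$ stay in $B_2$ up to time one, and whose time-one map lies in $\mathcal{U}$.

By Corollary \ref{Zoom}, there are $r>0$ and $Z\in\fL$ such that the chart $\kappa_r(u)=\kappa(ru)$ is defined on $\overline{B_3}$, and $Z$, read in this chart, has the same two properties.

Let $Q\subset V$ be the preimage of $\kappa_r(\overline{B_1})$. It is compact because $K$ is. The trajectories of $Z$ from $Q$ stay in the compact preimage of $\kappa_r(\overline{B_2})$, so they exist up to time one. By Proposition \ref{Trotter}, there is $G\in\mathcal{G}$ whose induced map on the quotient, read in $\kappa_r$, lies in $\mathcal{U}$. Call this map $g$. It is defined on a neighborhood of $\overline{B_1}$.

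By Proposition \ref{Approx}, some family $(\psi_\varepsilon)$ in $\IA_n$ approximates $G$. By Proposition \ref{AMS}, we can choose $s_\varepsilon\in S$ so that $\varphi_\varepsilon=\psi_\varepsilon s_\varepsilon$ is hyperbolic and fully irreducible. Since $S$ is finite, $(s_\varepsilon)$ approximates the identity. Hence $(\varphi_\varepsilon)$ still approximates $G$.

For small $\varepsilon$, the map $E_\varepsilon$ is an equivariant diffeomorphism from any given open ball of $V$ centered at $0$ onto an open subset of $K^n$. Composing the induced map of quotients with $\kappa_r$ gives an open embedding $b_\varepsilon:B_3\to X(F_n,K)$. Its image shrinks to the trivial character as $\varepsilon\to0$, and
$$b_\varepsilon^{-1}\circ\varphi_\varepsilon^*\circ b_\varepsilon\longrightarrow g$$
in $C^\infty$ on a neighborhood of $\overline{B_1}$.

It remains to normalize the measure. In exponential coordinates, the Haar measure has a smooth, positive, $K$-invariant density near $0$. So $b_\varepsilon^*\mu$ is a constant multiple of $J_\varepsilon(u)\,du$, where $J_\varepsilon\to1$ in $C^\infty$. The map
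$$H_\varepsilon(u)=\Big(\int_0^{u_1}J_\varepsilon(t,u_2,\dots,u_m)\,dt,\ u_2,\dots,u_m\Big)$$
has Jacobian $J_\varepsilon$ and converges to the identity. For small $\varepsilon$, the embedding $c=b_\varepsilon\circ H_\varepsilon^{-1}$ is defined on $B_2$ and satisfies (2), and $c^{-1}\varphi_\varepsilon^*c\in\mathcal{U}$. \qed

\subsection{Invariant open sets (Proof of Theorem \ref{Th1})}

We use the following theorem of Herman, presented in \cite{Yo}; see also \cite{CS,Xi}. An embedding of $\T^k\times[-1,1]$ in $\T^k\times\R$, homotopic to the inclusion, has \emph{zero flux} if the signed volume between $\T^k\times\{0\}$ and its image vanishes.

\begin{theorem}[Herman]\label{Herman}
Let $\omega:[-1,1]\to\R^k$ be smooth, with $\omega'(y),\dots,\omega^{(k)}(y)$ linearly independent for every $y$. Let $f:\T^k\times[-1,1]\to\T^k\times\R$ be a smooth embedding that preserves $d\theta\,dy$ and has zero flux. If $f$ is sufficiently close in the $C^\infty$ topology to
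$$(\theta,y)\mapsto(\theta+\omega(y),y),$$
then $f$ preserves the graph of a smooth function $\T^k\to(-1,1)$.
\end{theorem}

Assume first that $K$ is simple with trivial center, and put $k=m-1$. The torus $\T^k$ embeds as a hypersurface in $B_1$. In tubular coordinates $(\theta,t)$, the volume form is $a(\theta,t)\,d\theta\,dt$. Replace $t$ by a large constant multiple $y$ of $\int_0^ta(\theta,t')\,dt'$. We obtain an embedding of $\T^k\times[-2,2]$ in $B_1$ along which the volume is a constant multiple of $d\theta\,dy$.

Let $\omega(y)=(y,y^2,\dots,y^k)$, which satisfies the hypothesis of Theorem \ref{Herman}. Let $\chi$ be a smooth function supported in $(-2,2)$ and equal to $1$ on $[-1,1]$. The field
$$Y=\chi(y)\sum_{l=1}^k y^l\,\frac{\partial}{\partial\theta_l},$$
extended by zero, is divergence-free and has compact support in $B_1$. Apply Theorem \ref{Th2} to it, and put $f_j=c_j^{-1}\varphi_j^*c_j$. These are volume-preserving embeddings of $\overline{B_1}$. On $\T^k\times[-1,1]$ they converge to the model map of Theorem \ref{Herman}.

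By the Jordan--Brouwer theorem, $\T^k\times\{0\}$ bounds a compact domain $\Omega_0\subset B_1$. Its image under $f_j$ bounds the domain $f_j(\Omega_0)$, which has the same volume. So $f_j$ has zero flux. For large $j$, Theorem \ref{Herman} gives an $f_j$-invariant torus, which bounds a compact domain $\Omega\subset B_1$. The compact domains $f_j(\Omega)$ and $\Omega$ have the same boundary, so they coincide.

Therefore $\varphi_j$ preserves the image under $c_j$ of the interior of $\Omega$. This set is open and non-empty, and its closure $c_j(\Omega)$ is a proper subset of $c_j(B_2)$. For large $j$ it lies in any given neighborhood of the trivial character.

Now let $K$ be arbitrary. If $K$ is a torus, then $\IA_n$ acts trivially on $X(F_n,K)$, and (b) of Section \ref{Hyp} suffices. Otherwise $K$ has a quotient $K'$ which is simple with trivial center. We have found an automorphism that preserves two disjoint non-empty open subsets of $X(F_n,K')$, namely the set above and the complement of its closure. The map $X(F_n,K)\to X(F_n,K')$ is continuous, surjective and equivariant. The preimages of these two sets are therefore disjoint, non-empty, open and invariant. \qed

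\subsection{An example in rank three (Proof of Proposition \ref{Trib})}

Let $\varphi$ be the Tribonacci automorphism. That it is hyperbolic and fully irreducible is well known, and we recall the reason. On the abelianization it has characteristic polynomial $t^3-t^2-t-1$, whose roots are algebraic units of modulus different from $1$. Hence no non-zero power of this matrix has a rational eigenvalue. So no such power preserves a proper non-zero rational subspace, and $\varphi$ is fully irreducible.

By Bestvina and Handel \cite{BH}, a fully irreducible automorphism with a non-trivial periodic conjugacy class is induced by a homeomorphism of a compact surface with one boundary component. In rank three this surface is non-orientable, and its boundary is non-zero in homology. The boundary would give an eigenvector with eigenvalue $\pm1$, which is impossible. So $\varphi$ is hyperbolic.

Let $A,B,C\in\SL(2,\C)$ be the images of $a,b,c$, and put $D=\tr(ABC)-\tr(ACB)$. With $t=\tr(A)$ we have $A^2=tA-I$, and therefore
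\begin{align*}
D\circ\varphi^*&=\tr(A^2BAC)-\tr(ABA^2C)\\
&=\big(t\,\tr(ABAC)-\tr(BAC)\big)-\big(t\,\tr(ABAC)-\tr(ABC)\big)=D.
\end{align*}
The function $D$ vanishes at the trivial representation, and equals $-4$ at the triple of unit quaternions $(i,j,k)$. \qed

\begin{remark}
The square of $D$ is the classical Fricke discriminant; see for instance \cite{Fl}. The identity $D\circ\varphi^*=D$ is elementary and may well have been noticed in the literature on trace maps. It shows that a hyperbolic, fully irreducible automorphism can even fail to have a Zariski dense orbit on the $\SL(2,\C)$-character variety.
\end{remark}

\end{document}
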